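# A short proof of triangular transport for convex free Gibbs laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel proved that, for uniformly convex and semiconcave multi-matrix models, conditional expectations and conditional entropy converge to their free analogues. He also proved that the limit law has a triangular transport to a free semicircular family which witnesses Talagrand's inequality. We give a short, self-contained proof under the same hypotheses, with smaller constants. Every map is built by composition, Gaussian averaging, ordinary differential equations on a compact time interval, and uniform limits.

## 1. Statement and context

### Notation

Let $\mathbb M_N$ be the space of Hermitian $N\times N$ matrices and $\tau$ the normalized trace. For tuples in a tracial von Neumann algebra, put
$$\langle x,y\rangle=\sum_j\tau(x_j^*y_j),\qquad |x|=\langle x,x\rangle^{1/2},\qquad \|x\|=\max_j\|x_j\|_{\rm op}.$$
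Gradients $D$, Hessians $H$ and Lipschitz constants refer to $|\cdot|$. The *$R$-ball* is $\{\|x\|\le R\}$. A GUE tuple has density proportional to $e^{-N^2|s|^2/2}$.

A *trace polynomial* is a linear combination of monomials $w_0\tau(w_1)\cdots\tau(w_k)$, where the $w_i$ are words in the variables. We use the same name for tuples of these. For a sequence $f$ of maps $f^N:\mathbb M_N^d\to M_N(\mathbb C)^{d'}$, put
$$[f]_R=\limsup_{N\to\infty}\ \sup_{\|x\|\le R}|f^N(x)|.$$
Call $f$ *approximable* if for all $R,\varepsilon>0$ some trace polynomial $p$ has $[f-p]_R<\varepsilon$. This property is preserved by limits in the seminorms $[\cdot]_R$. Call $f$ *regular* if it is approximable and $\sup_N\operatorname{Lip}f^N<\infty$.

Let $\mathcal R^\omega$ be an ultrapower of the hyperfinite II$_1$ factor. Let $\overline{\rm TrP}$ be the space of maps $(\mathcal R^\omega)^d_{\rm sa}\to L^2(\mathcal R^\omega)^{d'}$ that are uniform $|\cdot|$-limits of trace polynomials on every ball. Such a map sends $x$ into $L^2(W^*(x))^{d'}$ and can be evaluated on matrices. We call $f^\infty\in\overline{\rm TrP}$ the *limit* of $f$ if $[f-f^\infty]_R=0$ for all $R$. This is the relation $f^N\rightsquigarrow f^\infty$ of [J2].

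A *model* with constants $0<c\le C$ is a sequence of random tuples $Z^N\in\mathbb M_N^d$, with densities proportional to $e^{-N^2V^N}$, such that:

- $c\le HV^N\le C$, meaning that $V^N-\frac c2|\cdot|^2$ is convex and $V^N-\frac C2|\cdot|^2$ is concave;
- the sequence $(DV^N)$ is approximable;
- each $\mathbb EZ^N_j$ is a scalar matrix.

This is Assumption 5.1 of [J2]. The first condition makes $DV^N$ a $C$-Lipschitz map, so $(DV^N)$ is regular. Throughout, $K=\max(C,1/c)\ge1$.

Split a model as $(X^N,Y^N)\in\mathbb M_N^m\times\mathbb M_N^n$, allowing $n=0$. Its normalized conditional Fisher information and entropy are
$$I_N(X^N|Y^N)=\mathbb E|D_xV^N(X^N,Y^N)|^2,\qquad h_N(X^N|Y^N)=N^{-2}h(X^N|Y^N)+\tfrac m2\log N.$$
Here $h$ is differential entropy for the Lebesgue measure of the inner product $\operatorname{Tr}(xy)$.

Voiculescu's free Fisher information is $\Phi^*(X|Y)=|\xi|^2$, where the *conjugate variable* $\xi\in L^2(W^*(X,Y))^m$ satisfies $\tau(\xi_jq(X,Y))=\tau\otimes\tau(\partial_{x_j}q(X,Y))$ for all polynomials $q$. His non-microstates free entropy is
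$$\chi^*(X|Y)=\frac m2\log 2\pi e+\frac12\int_0^\infty\Big(\frac m{1+t}-\Phi^*(X+\sqrt t\,S|Y)\Big)dt,$$
where $S$ is a standard semicircular family free from $(X,Y)$.

### The theorem

**Theorem.** *Let $(X^N,Y^N)$ be a model and $S^N$ an independent GUE $m$-tuple. The noncommutative moments of $(X^N,Y^N,S^N)$ converge in probability to those of a bounded tuple $(X,Y,S)$ in $\mathcal R^\omega$, where $S$ is a standard semicircular family free from $(X,Y)$. Moreover, the following hold.*

**(A) Conditional expectation.** *If $f$ is regular, then so is $g^N(y)=\mathbb E[f^N(X^N,y)\mid Y^N=y]$, and*
$$\operatorname{Lip}g^N\le(1+C/c)\operatorname{Lip}f^N,\qquad g^\infty(Y)=E_{W^*(Y)}[f^\infty(X,Y)].$$

**(B) Entropy.** *For every $t\ge0$,*
$$I_N(X^N+\sqrt tS^N|Y^N)\to\Phi^*(X+\sqrt tS|Y),\qquad h_N(X^N+\sqrt tS^N|Y^N)\to\chi^*(X+\sqrt tS|Y).$$

**(C) Conditional transport.** *There are regular sequences $F^N,G^N:\mathbb M_N^{m+n}\to\mathbb M_N^m$ such that:*

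1. *$F^N(\cdot,y)$ and $G^N(\cdot,y)$ are mutually inverse for every $y$;*
2. *$(F^N(X^N,Y^N),Y^N)\sim(S^N,Y^N)$ and $(G^N(S^N,Y^N),Y^N)\sim(X^N,Y^N)$ in law;*
3. *$F^N(x,y)-x$ and $G^N(x,y)-x$ are $(K^2-1)$-Lipschitz in $(x,y)$;*
4. $\mathbb E|F^N(X^N,Y^N)-X^N|^2=\mathbb E|G^N(S^N,Y^N)-S^N|^2\le \mathbb E|X^N|^2+m\log2\pi-2h_N(X^N|Y^N).$

*Their limits $F,G\in\overline{\rm TrP}$ satisfy the free versions of 1–4: erase $N$ and $\mathbb E$, use noncommutative laws, and replace $h_N$ by $\chi^*$. In particular, $W^*(X,Y)\cong W^*(S)*W^*(Y)$ by an isomorphism fixing $Y$.*

**(D) Triangular transport.** *Let $n=0$. There are mutually inverse regular sequences $T^N,U^N:\mathbb M_N^m\to\mathbb M_N^m$, whose $j$th coordinates depend only on $x_1,\dots,x_j$, such that $T^N(X^N)\sim S^N$, $U^N(S^N)\sim X^N$, and*
$$\operatorname{Lip}(T^N-{\rm id})\le\sqrt m\,(K^2-1),\qquad \operatorname{Lip}(U^N-{\rm id})\le K^{2m}-1,$$
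$$\mathbb E|T^N(X^N)-X^N|^2=\mathbb E|U^N(S^N)-S^N|^2\le\mathbb E|X^N|^2+m\log2\pi-2h_N(X^N).$$
*Their limits $T,U$ satisfy the free versions of these statements, and*
$$\|T_j(X)-X_j+\tau(X_j)\|=\|U_j(S)-\tau(U_j(S))-S_j\|\le\pi K(K^2-1).$$
*The assignment $X\mapsto U(S)$ extends to a trace-preserving isomorphism $W^*(X)\to W^*(S)$ that maps $W^*(X_1,\dots,X_k)$ onto $W^*(S_1,\dots,S_k)$ for every $k$.*

### Previous results

Free transport was constructed by Guionnet and Shlyakhtenko [GS] near the quadratic potential, and by Dabrowski, Guionnet and Shlyakhtenko [DGS] for a class of smooth convex potentials. The equality $\chi=\chi^*$ for convex potentials is due to Dabrowski [D] and Jekel [J1].

Parts (A)–(D) are Theorems 5.9, 6.6, 8.10 and 8.11 of Jekel [J2]; see also his thesis [J3]. We write Talagrand's inequality with the sign of [J2, §1.6]. Jekel has $(K^3-1)\sqrt K$ in place of our Lipschitz constant $K^2-1$. His operator norm bound is $\Theta K(K^3-1)$, with $\Theta>9$.

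His is the only proof at this generality that I know. The later constructions [JLS, JNP] give smoother maps, but they assume higher derivatives and a potential close to the quadratic one. They also use stochastic differential equations and spaces of noncommutative smooth functions.

### What is new

The contribution is the proof, which uses no result of [J1] or [J2]. It removes four parts of the earlier argument.

1. **The diffusion semigroup.** In [J1, §4] and [J2, §5], conditional expectations come from a Langevin semigroup, constructed by a Trotter product with dimension-free error estimates. We iterate one Markov operator built from Newton's equation. It preserves the conditional law exactly, so there is no discretization error.

2. **The Hamilton–Jacobi theory and the limit $t\to\infty$.** The earlier transport rests on a second, nonlinear Trotter construction [J1, §6] and on long-time estimates [J2, §§7.2–7.4]. We rotate $(X,S)$. The velocity is then a conditional expectation in a model whose constants do not depend on time, and time runs over $[0,1]$. Lemma 1(c) requires no dimension-free continuity in time.

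3. **The log-Sobolev inequality.** Talagrand's inequality reduces to $\int_0^1J\le\int_0^12rJ(r)\,dr$ for an increasing function $J$.

4. **The prior construction of the free Gibbs law.** We build the transport first. Existence of the limit law, operator norm bounds and asymptotic freeness then follow from the GUE case.

Several ideas are borrowed. Approximability, its stability under composition, Gaussian averaging and Picard iteration, and the use of a contracting Markov operator to prove (A) and then (B) are Jekel's. Our Markov operator is Hamiltonian Monte Carlo, whose contractivity was studied in [MS, CV].

The transport is the map of Otto–Villani [OV] and Kim–Milman [KM], as in [J2]. Its unit-time parametrization appears in [DG+], and velocities are written as conditional expectations in [AV]. Lipschitz bounds for this flow are derived from Hessian bounds in [KM, MSh]. The Hessian bounds in Lemma 3 go back to [BL], and Lemma 6 uses the Maurey–Pisier argument [P].

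### Classical facts used

**(F1)** The moments of a GUE tuple converge in probability to those of a free semicircular family, which can be realized in $\mathcal R^\omega$. Also, $\mathbb E\|S^N\|^k\to2^k$ for every $k$. See [AGZ].

**(F2)** Every self-adjoint tuple in the $R$-ball of $\mathcal R^\omega$ is the limit in moments of tuples $x^N$ in the $R$-ball of $\mathbb M_N^d$. This follows from hyperfiniteness of $\mathcal R$.

**(F3)** *Prékopa's theorem* (see [BL]). Marginals of log-concave functions are log-concave.

**(F4)** *The continuity equation* [AGS, Prop. 8.1.8]. Let $v_t(z)$ be a vector field, continuous on $[0,1]\times\mathbb R^d$ and uniformly Lipschitz in $z$. Let $\mu_t$ be a weakly continuous curve of probability measures with bounded second moments. Suppose that $\frac d{dt}\int\varphi\,d\mu_t=\int\nabla\varphi\cdot v_t\,d\mu_t$ for $0<t<1$ and $\varphi\in C_c^\infty$. Then the flow of $v$ pushes $\mu_0$ to $\mu_t$.

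**(F5)** *De Bruijn's identity* ([BGL, §5.2], [OV, §4]). Let $Z\in\mathbb R^d$ have finite variance and entropy, and let $Z'$ be an independent standard Gaussian vector. If $Z_r=rZ+\sqrt{1-r^2}Z'$ has density $e^{-\psi_r}$, then
$${\rm KL}(Z\,\|\,Z')=\int_0^1\mathbb E|Z_r-\nabla\psi_r(Z_r)|^2\,\frac{dr}r.$$

We also record a moment bound. If $Z\in\mathbb M_N^d$ has potential $V$ with $c\le HV\le C$, then
$$\mathbb E\langle DV(Z),Z\rangle=d,\qquad (\mathbb E|Z|^2)^{1/2}\le\sqrt{d/c}+|DV(0)|/c.\tag{1}$$
The equality is integration by parts. The inequality follows from it and from $c|Z|^2\le\langle DV(Z)-DV(0),Z\rangle$. For a model the bound is uniform in $N$, because an approximable sequence is bounded at $0$.

## 2. Three operations preserve regularity

**Lemma 1.**

*(a) If $f,g$ are regular and $g$ has self-adjoint values, then $f\circ g$ is regular.*

*(b) If $f$ is regular and $S^N$ is a GUE tuple, then $y\mapsto\mathbb Ef^N(S^N,y)$ is regular.*

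*(c) Let $v_t^N:\mathbb M_N^d\to\mathbb M_N^d$ be regular for each $t\in[0,1]$ and jointly continuous in $(t,x)$ for each $N$. Suppose that $\operatorname{Lip}v_t^N\le L$ and $|v_t^N(0)|\le L$ for all $t,N$. Then the flow maps $\phi_t$ of $v$ and their inverses are regular.*

*Proof.* The uniform Lipschitz bounds are immediate, using Grönwall's inequality in (c). We check approximability.

(a) Choose a self-adjoint trace polynomial $q$ with $[g-q]_R<\varepsilon$. It maps the $R$-ball into an $R'$-ball, with $R'$ independent of $N$. Choose $p$ with $[f-p]_{R'}<\varepsilon$. Then
$$[f\circ g-p\circ q]_R\le(1+\sup\nolimits_N\operatorname{Lip}f^N)\,\varepsilon.\tag{2}$$

(b) First let $p$ be a trace monomial. By Wick's formula, $\mathbb Ep(S^N,y)$ is a sum over pairings of equal Gaussian letters, in which each pair is replaced by its own independent GUE matrix $S$. Integrate these matrices out one at a time, using
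$$\mathbb E[SaS]=\tau(a)1,\qquad \mathbb E[S\,\tau(Sa)]=N^{-2}a.$$
Each step produces a trace monomial times $1$ or $N^{-2}$. Thus $\mathbb Ep(S^N,y)$ is a finite sum $\sum_{k\ge0}N^{-2k}p_k(y)$ with fixed trace polynomials $p_k$, and so it is approximable.

For general $f$, take $R\ge3$ and a trace polynomial $p$ with $[f-p]_R<\varepsilon$. For $\|y\|\le R$, the quantity $|(f^N-p)(S^N,y)|$ is bounded by a fixed polynomial in $\|S^N\|$. By (F1), the event $\|S^N\|>3$ contributes $o(1)$ to its expectation. Hence $[\mathbb Ef(S,\cdot)-\mathbb Ep(S,\cdot)]_R\le\varepsilon$.

(c) We first show that $\int_0^tv_s\,ds$ is regular. Enumerate the trace polynomials $p_1,p_2,\dots$ with coefficients in $\mathbb Q+i\mathbb Q$. Each function $s\mapsto[v_s-p_i]_R$ is Borel, being a limsup of continuous functions. So $[0,t]$ can be partitioned into Borel sets $E_i$ on which $[v_s-p_i]_R<\varepsilon$. Let $m_i$ be the measure of $E_i$. Fatou's lemma for the limsup of bounded functions gives
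$$\Big[\int_0^tv_s\,ds-\sum_{i\le k}m_ip_i\Big]_R\le\varepsilon+L(1+\sqrt d\,R)\sum_{i>k}m_i,$$
and the last term tends to $0$ as $k\to\infty$.

Now define the Picard iterates $\phi_t^{0}={\rm id}$ and $\phi_t^{k+1}={\rm id}+\int_0^tv_s\circ\phi_s^k\,ds$. By induction and (a), each family $v_s\circ\phi_s^k$ satisfies the hypotheses of (c) with some constant. So every $\phi^k_t$ is regular. The usual estimate
$$|\phi_t^{k}(x)-\phi_t^{k-1}(x)|\le(1+|x|)L^k/k!$$
is uniform in $N$, so $\phi_t$ is approximable. Its inverse is a flow map of the reversed field $-v_{t-s}$. ∎

## 3. Conditional expectations

In Sections 3 and 4 we usually omit the superscript $N$.

**Proposition 2.** *Let $(X,Y)$ be a model and let $f$ be regular. Then $g(y)=\mathbb E[f(X,y)\mid Y=y]$ is regular, and $\operatorname{Lip}g^N\le(1+C/c)\operatorname{Lip}f^N$.*

*Proof.* Let $\mu_y\propto e^{-N^2V(x,y)}dx$ be the conditional law. Fix a small $\theta>0$. Let $Q(x,s,y)=z(\theta)$, where
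$$\ddot z=-D_xV(z,y),\qquad z(0)=x,\qquad \dot z(0)=s.$$
The map $Q$ is regular, by Lemma 1(c) applied to the field $(x,s,y)\mapsto(s,-D_xV(x,y),0)$. With $S$ a GUE tuple, define
$$Pf(x,y)=\mathbb Ef(Q(x,S,y),y).$$
By Lemma 1(a) and (b), $P$ preserves regularity.

*Invariance.* For fixed $y$, the field $(s,-D_xV)\,e^{-N^2(V(x,y)+|s|^2/2)}$ has zero divergence in $(x,s)$. By (F4), the flow preserves the product of $\mu_y$ and the GUE law. Therefore
$$\int P^kf(x,y)\,d\mu_y(x)=g(y)\qquad\text{for all }k.\tag{3}$$

*Contraction.* Let $\delta(t)$ be the difference of the solutions with data $(x,s,y)$ and $(x',s,y')$. Put $\Delta=|x-x'|+|y-y'|$ and $M=\max_{0\le t\le\theta}|\delta(t)-\delta(0)|$. We have $\dot\delta(0)=0$ and $|\ddot\delta|\le C(M+\Delta)$. Integrating twice gives $M\le\frac12C\theta^2(M+\Delta)$. Thus
$$M\le b\Delta,\qquad|\dot\delta|\le C\theta(1+b)\Delta,\qquad\text{where } b=\frac{C\theta^2}{2-C\theta^2}.$$
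Taking $x=x'$ shows that $Q$ is $b$-Lipschitz in $y$. If instead $y=y'$, convexity gives
$$\frac{d^2}{dt^2}|\delta|^2=2|\dot\delta|^2+2\langle\delta,\ddot\delta\rangle\le2|\dot\delta|^2-2c|\delta|^2\le(-2c+O(\theta^2))\,|x-x'|^2.$$
The implied constant depends only on $c$ and $C$. Integrating twice shows that $Q$ is $a$-Lipschitz in $x$, where $a=1-\frac12c\theta^2+O(\theta^4)<1$.

*Conclusion.* We have shown that $\operatorname{Lip}_xPf\le a\operatorname{Lip}_xf$ and $\operatorname{Lip}_yPf\le\operatorname{Lip}_yf+b\operatorname{Lip}_xf$. With $L=\operatorname{Lip}f^N$, it follows that
$$\operatorname{Lip}_xP^kf\le a^kL,\qquad \operatorname{Lip}_yP^kf\le\Big(1+\frac b{1-a}\Big)L.$$
By (3), and by (1) applied to $\mu_y$,
$$|P^kf(0,y)-g(y)|\le a^kL\big(\sqrt{m/c}+|D_xV(0,y)|/c\big).$$
The right side tends to $0$ uniformly in $N$ and in $\|y\|\le R$. So $g$ is approximable, and $\operatorname{Lip}g\le(1+\frac b{1-a})L$. Finally, $b/(1-a)\to C/c$ as $\theta\to0$. ∎

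**Lemma 3.** *A marginal of a model is a model with the same constants. The image of a model under an invertible real $d\times d$ matrix is a model, with the same constants if the matrix is orthogonal. Adjoining an independent GUE tuple gives a model with constants $1/K,K$.*

*Proof.* Only the first claim needs an argument. The marginal $Y$ of $(X,Y)$ has potential $\bar V(y)=-N^{-2}\log\int e^{-N^2V(x,y)}dx$. The function $\bar V-\frac c2|y|^2$ is convex by (F3). The function $\bar V-\frac C2|y|^2$ is concave, because an integral of log-convex functions is log-convex by Hölder's inequality. Differentiating under the integral gives
$$D\bar V(y)=\mathbb E[D_yV(X,y)\mid Y=y],\tag{4}$$
which is regular by Proposition 2. ∎

## 4. Transport of the matrix models

**Proposition 4.** *For every model $(X,Y)$ there are regular sequences $F,G$ with properties 1–4 of (C). Moreover, $\operatorname{Lip}_xG\le K$.*

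*Proof.* For $r\in[0,1]$ put $\sigma=\sqrt{1-r^2}$ and
$$X_r=rX+\sigma S,\qquad W_r=rS-\sigma X,\qquad \xi=D_xV(X,Y).$$
By Lemma 3, $(X_r,W_r,Y)$ is a model with constants $1/K,K$ for every $r$. Its potential is
$$\tilde V_r(x,w,y)=V(rx-\sigma w,y)+\tfrac12|\sigma x+rw|^2.$$
The marginal $(X_r,Y)$ is a model with the same constants. Call its potential $V_r$, and put $\xi_r=D_xV_r(X_r,Y)$. Define
$$v_r(x,y)=\mathbb E[X-\xi\mid X_r=x,\ Y=y],\qquad J(r)=\mathbb E|v_r(X_r,Y)|^2.$$

**Step 1: the flow is regular.** The variable $X-\xi$ is a regular, $(1+K)$-Lipschitz function of $(X_r,W_r,Y)$. By Proposition 2, $v_r$ is regular, with a Lipschitz bound independent of $r$ and $N$.

By (1), both $J(r)\le\mathbb E|X-\xi|^2$ and $\mathbb E|(X_r,Y)|^2$ are bounded uniformly in $r$ and $N$. Hence so is $|v_r(0,0)|$. For fixed $N$, $v_r(x,y)$ is a ratio of integrals against $e^{-N^2\tilde V_r}dw$, so it is jointly continuous by dominated convergence.

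Lemma 1(c) therefore applies to the field $(v_r,0)$. Let $\phi_r$ be its flow. Define regular sequences $G,F$ by
$$\phi_1(x,y)=(G(x,y),y),\qquad\phi_1^{-1}(x,y)=(F(x,y),y).$$
They have property 1.

**Step 2: the flow transports the laws.** Let $\mathbb E_r$ denote conditional expectation given $(X_r,Y)$. Integration in $w$ gives $\mathbb E_r[D_w\tilde V_r]=0$, and (4) gives $\mathbb E_r[D_x\tilde V_r]=\xi_r$. Explicitly,
$$r\,\mathbb E_rS=\sigma\,\mathbb E_r\xi,\qquad \xi_r=\mathbb E_r[r\xi+\sigma S].$$
Subtracting the second identity from $X_r=\mathbb E_r[rX+\sigma S]$ gives
$$X_r-\xi_r=r\,v_r(X_r,Y).\tag{5}$$
For $r<1$, the first identity gives
$$\mathbb E_r\Big[\frac{dX_r}{dr}\Big]=\mathbb E_r\Big[X-\frac r\sigma S\Big]=v_r(X_r,Y).$$
Hence $\frac d{dr}\mathbb E\varphi(X_r,Y)=\mathbb E\langle D_x\varphi(X_r,Y),v_r(X_r,Y)\rangle$ for test functions $\varphi$. By (F4), $\phi_r(S,Y)\sim(X_r,Y)$. At $r=1$ this is property 2.

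**Step 3: Talagrand's inequality.** The tuple $NS$ is a standard Gaussian vector for $\langle\cdot,\cdot\rangle$. Apply (F5) to $NX$ conditionally on $Y$, average over $Y$, multiply by $2N^{-2}$, and use (5). The result is
$$\mathbb E|X|^2+m\log2\pi-2h_N(X|Y)=\int_0^12rJ(r)\,dr.\tag{6}$$

The function $J$ is nondecreasing. Indeed, let $r'<r$ and let $S'$ be a new independent GUE tuple. Jointly with $(X,Y)$, the tuple $X_{r'}$ has the law of $\frac{r'}rX_r+\sqrt{1-(r'/r)^2}\,S'$. Conditioning $X-\xi$ on this tuple and $Y$ gives an $L^2$ norm no larger than conditioning on $(X_r,S',Y)$. The latter conditional expectation is $v_r(X_r,Y)$.

It follows that $\int_0^1(2r-1)J(r)\,dr=\int_0^1(2r-1)(J(r)-J(\frac12))\,dr\ge0$. By Jensen's inequality and Step 2,
$$\mathbb E|G(S,Y)-S|^2=\mathbb E\Big|\int_0^1v_r(\phi_r(S,Y))\,dr\Big|^2\le\int_0^1J(r)\,dr\le\int_0^12rJ(r)\,dr.$$
Since $(X,F(X,Y))\sim(G(S,Y),S)$, this and (6) prove property 4.

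**Step 4: the constants.** This step is needed only for the explicit bounds. Put
$$\alpha=Kr^2+\sigma^2,\qquad\beta=r^2/K+\sigma^2,\qquad\lambda=K-1/K.$$
The model $(X/\sqrt K,S,Y/\sqrt K)$ has Hessian at least $1$. After a rotation, $(X_r/\sqrt\alpha,Y/\sqrt K)$ is one of its marginals. By Lemma 3, this marginal also has Hessian at least $1$. In the same way, $(X_r/\sqrt\beta,\sqrt KY)$ has Hessian at most $1$. Thus, in $(x,y)$ blocks,
$$\alpha^{-1}\oplus K^{-1}\le HV_r\le\beta^{-1}\oplus K.\tag{7}$$
Since $DV_r$ is Lipschitz, (7) holds pointwise almost everywhere, and almost-everywhere bounds on the blocks give Lipschitz bounds.

For $r>0$ let
$$\ell(r)=\frac{\beta^{-1}-\alpha^{-1}}r=\frac{r\lambda}{\alpha\beta}=\frac12\frac d{dr}\log\frac\alpha\beta.$$
Then $\int_0^1\ell=\log K$. Also $\ell\le r\lambda$, because $\alpha\beta\ge1$ by Cauchy–Schwarz.

Since $\beta\le1\le\alpha$, (7) shows that $1-H_{xx}V_r$ has norm at most $r\ell$. Evaluating (7) at $(u,w)$ and $(u,-w)$ and subtracting gives
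$$4\langle u,H_{xy}V_r\,w\rangle\le r\ell|u|^2+\lambda|w|^2.$$
So $H_{xy}V_r$ has norm at most $\frac12\sqrt{r\ell\lambda}\le r\lambda/2$. By (5), $v_r=(x-D_xV_r)/r$, and therefore
$$\operatorname{Lip}_xv_r\le\ell(r),\qquad\operatorname{Lip}_yv_r\le\lambda/2.$$

Let $\delta(r)$ be the difference of the $x$-components of $\phi_r(x,y)$ and $\phi_r(x',y')$. Then
$$|\delta(r)-\delta(0)|\le\frac\lambda2|y-y'|+\int_0^r\ell(s)\big(|\delta(s)-\delta(0)|+|x-x'|\big)\,ds.$$
Grönwall's inequality gives
$$|\delta(1)-\delta(0)|\le(K-1)|x-x'|+\tfrac12(K^2-1)|y-y'|.$$
The same estimate holds for the reversed flow. Since $K-1\le\frac12(K^2-1)$, this proves property 3. It also gives $\operatorname{Lip}_xG\le K$. ∎

## 5. Passing to the limit

**Lemma 5.** *Every regular $f$ has a unique limit $f^\infty\in\overline{\rm TrP}$. It satisfies $\operatorname{Lip}f^\infty\le\sup_N\operatorname{Lip}f^N$, so it extends to self-adjoint tuples in $L^2$. In Lemma 1(a), $(f\circ g)^\infty=f^\infty\circ g^\infty$.*

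*Proof.* By (F2) and the inclusions $M_N(\mathbb C)\subset\mathcal R^\omega$, the seminorm $[p]_R$ of a trace polynomial is the supremum of $|p|$ on the $R$-ball of $\mathcal R^\omega$. Choose $p_k$ with $[f-p_k]_k<1/k$. These form a Cauchy sequence in $\overline{\rm TrP}$, and their limit is the unique limit of $f$.

If $(x^N,x'^N)\to(x,x')$ as in (F2), then $|f^N(x^N)-f^N(x'^N)|\to|f^\infty(x)-f^\infty(x')|$, because this holds for each $p_k$. This gives the Lipschitz bound. Finally, estimate (2) holds equally for $f^\infty\circ g^\infty$ on the $R$-ball of $\mathcal R^\omega$, with the same $p\circ q$. This gives the composition rule. ∎

For a sequence of random tuples put
$$\rho(Z^N)=\sup_{k\ge1}\limsup_{N\to\infty}\,(\mathbb E\|Z^N\|^k)^{1/k}.$$
By Markov's inequality, $\mathbb P(\|Z^N\|>R)\to0$ whenever $R>\rho(Z^N)$.

**Lemma 6.** *Let $Z^N$ be a model and let $f^N:\mathbb M_N^d\to\mathbb M_N$ be $L$-Lipschitz. Then*
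$$\rho\big(f^N(Z^N)-\mathbb Ef^N(Z^N)\big)\le\pi KL.$$
*In particular, $\rho(Z^N)<\infty$.*

*Proof.* By Proposition 4 with $n=0$, we have $f^N(Z^N)\sim u(S)$, where $S$ is a GUE tuple and $u$ is $KL$-Lipschitz. By mollification we may assume that $u$ is smooth.

Let $S'$ be an independent copy of $S$, and put $S_\theta=S\sin\theta+S'\cos\theta$. Then $(S_\theta,\dot S_\theta)\sim(S,S')$ and $u(S)-u(S')=\int_0^{\pi/2}u'(S_\theta)\dot S_\theta\,d\theta$. Jensen's inequality gives
$$\mathbb E\|u(S)-\mathbb Eu(S)\|^k\le(\pi/2)^k\,\mathbb E\|u'(S)S'\|^k.$$
Given $S$, the matrix $u'(S)S'$ is a centered Gaussian whose covariance is at most that of $KL\,S_1$, where $S_1$ is one GUE matrix. Adding a suitable independent centered Gaussian therefore gives it the law of $KL\,S_1$. By Jensen's inequality again, the right side is at most $(\pi KL/2)^k\,\mathbb E\|S_1\|^k$. Now apply (F1).

For the last claim, take $f^N(z)=z_j$. The means $\mathbb EZ_j^N$ are scalars, and they are bounded by (1). ∎

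Write $Z^N\Rightarrow Z$ if $\rho(Z^N)<\infty$ and the moments of $Z^N$ converge in probability to those of a bounded self-adjoint tuple $Z$ in $\mathcal R^\omega$.

**Lemma 7.** *Suppose that $Z^N\Rightarrow Z$.*

*(a) If each of $f,g$ is regular or a trace polynomial, then $\langle f^N(Z^N),g^N(Z^N)\rangle\to\langle f^\infty(Z),g^\infty(Z)\rangle$ in $L^1$.*

*(b) If $f$ is regular with self-adjoint values and $\rho(f^N(Z^N))<\infty$, then $f^N(Z^N)\Rightarrow f^\infty(Z)$ and $\|f^\infty(Z)\|\le\rho(f^N(Z^N))$.*

*Proof.* (a) For trace polynomials, convergence in probability follows from the hypothesis. It extends to regular sequences by approximation on a ball of radius greater than $\rho(Z^N)$ and $\|Z\|$. Polynomial growth and $\rho(Z^N)<\infty$ give uniform integrability.

(b) Let $R>\rho(f^N(Z^N))$. Let $\kappa$ apply the function $t\mapsto\max(-R,\min(t,R))$ to each coordinate. This is the nearest-point projection onto the $R$-ball, so it is $1$-Lipschitz. Every polynomial $q$ is Lipschitz on that ball. By the Weierstrass theorem, $\kappa$ and $q\circ\kappa$ are therefore regular, and their limits are given by the same formulas. The extension of $\kappa$ to $L^2$ still takes values in the $R$-ball, which is $|\cdot|$-closed.

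With probability tending to $1$, we have $\kappa(f^N(Z^N))=f^N(Z^N)$. Applying (a) to $|\kappa\circ f-f|^2$ gives $\kappa(f^\infty(Z))=f^\infty(Z)$, so $\|f^\infty(Z)\|\le R$. Applying (a) to $\langle1,q\circ\kappa\circ f\rangle$ then gives convergence of moments. ∎

## 6. Proof of the theorem

**The limit law.** Apply Proposition 4 to the whole tuple $(X^N,Y^N)$, with no conditioning variables. It lets us realize this tuple as $\Gamma^N(\tilde S^N)$, where $\Gamma$ is regular and $\tilde S^N$ is a GUE tuple independent of $S^N$. By (F1), $(\tilde S^N,S^N)\Rightarrow(\tilde S,S)$, a free semicircular family. Lemmas 6 and 7(b) give
$$(X^N,Y^N,S^N)\Rightarrow(X,Y,S),\qquad\text{where }(X,Y)=\Gamma^\infty(\tilde S).$$
The tuple $(X,Y)$ lies in $W^*(\tilde S)$, so it is free from $S$.

**(A)** Regularity and the Lipschitz bound are Proposition 2. For every polynomial $q$,
$$\mathbb E\langle q(Y^N),g^N(Y^N)\rangle=\mathbb E\langle q(Y^N),f^N(X^N,Y^N)\rangle.$$
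By Lemma 7(a), $f^\infty(X,Y)-g^\infty(Y)$ is orthogonal to $L^2(W^*(Y))$. Since $g^\infty(Y)$ lies in that space, it is the conditional expectation.

**(B)** For every polynomial $q$, integration by parts gives the Schwinger–Dyson identity
$$\mathbb E\,\tau\big(D_{x_j}V^N(X^N,Y^N)\,q(X^N,Y^N)\big)=\mathbb E\,\tau\otimes\tau\big(\partial_{x_j}q(X^N,Y^N)\big).$$
By Lemma 7(a), $(D_xV)^\infty(X,Y)$ is the conjugate variable, and $I_N(X^N|Y^N)\to\Phi^*(X|Y)$. This argument applies to every model, in particular to $(X_r^N,Y^N)$.

Now expand the squared norm in (5). Integration by parts gives $\mathbb E\langle\xi_r,X_r\rangle=m$, so
$$r^2J(r)=I_N(X^N_r|Y^N)-m+r^2(\mathbb E|X^N|^2-m).$$
Thus (6) can be rewritten as
$$h_N(X^N|Y^N)=\frac m2\log2\pi e+\int_0^1\frac{m-I_N(X_r^N|Y^N)}r\,dr.$$
The integrand equals $r(\mathbb E|X^N|^2-m-J(r))$, which is bounded uniformly in $r$ and $N$. By bounded convergence,
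$$h_N(X^N|Y^N)\to\frac m2\log2\pi e+\int_0^1\frac{m-\Phi^*(rX+\sigma S|Y)}r\,dr=\chi^*(X|Y).$$
The last equality is the substitution $t=r^{-2}-1$, under which $\Phi^*(X+\sqrt tS|Y)=r^2\Phi^*(rX+\sigma S|Y)$.

This proves (B) at $t=0$. For $t>0$, apply that case to $(X^N+\sqrt tS^N,Y^N)$, which is a model by Lemma 3.

**(C)** The statements for matrices are Proposition 4. Properties 1 and 3 pass to the limit by Lemma 5. Property 4 passes to the limit by Lemma 7(a) and (B).

The tuple $(F^N(X^N,Y^N),Y^N)$ has the law of $(S^N,Y^N)$, so its $\rho$ is finite. By Lemma 7(b), $(F(X,Y),Y)$ is bounded and has the law of $(S,Y)$. The same argument applies to $G$, which proves property 2.

Finally, $F(X,Y)$ lies in $W^*(X,Y)$, and $X=G(F(X,Y),Y)$ lies in $W^*(F(X,Y),Y)$. Hence
$$W^*(X,Y)=W^*(F(X,Y),Y)\cong W^*(S)*W^*(Y).$$

**(D)** By Lemma 3, $(X_1^N,\dots,X_j^N)$ is a model with constants $c,C$. Apply Proposition 4 to $X_j^N$ given $X_{<j}^N$, obtaining $F_j^N$ and $G_j^N$. Let $\hat F_j$ be the map of $\mathbb M_N^m$ that replaces $x_j$ by $F_j^N(x_j,x_{<j})$ and fixes the other coordinates. Define its inverse $\hat G_j$ in the same way. Put
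$$T^N=\hat F_1\circ\cdots\circ\hat F_m,\qquad U^N=\hat G_m\circ\cdots\circ\hat G_1.$$
These maps are regular, triangular and mutually inverse, and $T_j^N(x)=F_j^N(x_j,x_{<j})$. By induction on $j$,
$$\hat G_j\circ\cdots\circ\hat G_1(S^N)\sim(X^N_1,\dots,X^N_j,S^N_{j+1},\dots,S^N_m).$$
So $U^N(S^N)\sim X^N$, and $(X^N,T^N(X^N))\sim(U^N(S^N),S^N)$.

Each coordinate of $T^N-{\rm id}$ is $(K^2-1)$-Lipschitz, which gives the bound for $T^N$. The quantity $1+\operatorname{Lip}(\,\cdot-{\rm id})$ is submultiplicative under composition, which gives the bound for $U^N$. Summing property 4 over $j$ and using the chain rule $\sum_jh_N(X_j^N|X_{<j}^N)=h_N(X^N)$ gives Talagrand's inequality.

All these statements pass to the limit exactly as in (C). In particular, $U(S)\sim X$. Also $U_j(S)\in W^*(S_1,\dots,S_j)$ and $S_j=T_j(U_1(S),\dots,U_j(S))$. Hence $W^*(U_1(S),\dots,U_k(S))=W^*(S_1,\dots,S_k)$ for every $k$, which proves the claim about the isomorphism.

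For the operator norm bound, take $f^N(x)=T_j^N(x)-x_j+\mathbb EX_j^N$. This map is $(K^2-1)$-Lipschitz, and $\mathbb Ef^N(X^N)=0$. The sequence is regular, because the scalars $\mathbb EX_j^N$ converge to $\tau(X_j)$. Lemmas 6 and 7(b) give
$$\|T_j(X)-X_j+\tau(X_j)\|\le\pi K(K^2-1).$$
The isomorphism sends this element to $S_j-U_j(S)+\tau(U_j(S))$, so the two norms in (D) are equal. ∎

### Remark: intermediate times

On the way to (C), Theorems 7.11 and 7.13 of [J2] record the maps $\phi_r\circ\phi_{r'}^{-1}$, where $r=e^{-s/2}$ and $r'=e^{-t/2}$. By Steps 1 and 2 of Proposition 4, these are regular and carry $(X_{r'},Y)$ to $(X_r,Y)$ in law. They pass to the limit as in (C). The two estimates stated there also follow from Step 4.

First, since $\ell\le\lambda$, Grönwall's inequality between times $r'$ and $r$ gives
$$\operatorname{Lip}(\phi_r\circ\phi_{r'}^{-1}-{\rm id})\le\tfrac32K\lambda|r-r'|\le(K^3-1)|r-r'|.$$
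By Lemmas 6 and 7, the centered limiting displacement has operator norm at most $\pi K(K^3-1)|r-r'|$.

Second, run Step 4 with $\alpha=r^2/c+\sigma^2$ and $\beta=r^2/C+\sigma^2$. Then $\alpha^{-1}\oplus c\le HV_r\le\beta^{-1}\oplus C$, so
$$\frac{\beta'}{2\beta}\le\partial_xv_r\le\frac{\alpha'}{2\alpha},\qquad\operatorname{Lip}_yv_r\le\frac{C-c}{2\sqrt{cC\alpha\beta}}.$$
Since $\beta\le\alpha\le(C/c)\beta$, the difference $\delta$ of two trajectories satisfies, almost everywhere,
$$\Big(\frac{|\delta|}{\sqrt\alpha}\Big)'\le\frac{C-c}{2c}\,\alpha^{-3/2}|y-y'|,\qquad -\Big(\frac{|\delta|}{\sqrt\beta}\Big)'\le\frac{C-c}{2\sqrt{cC}}\,\beta^{-3/2}|y-y'|.$$
Integrate the first inequality forward and the second backward, using $(r/\sqrt\alpha)'=\alpha^{-3/2}$ and $(r/\sqrt\beta)'=\beta^{-3/2}$. The $x$-component of $\phi_r\circ\phi_{r'}^{-1}$ then has $\operatorname{Lip}_x\le\sqrt K$ and $\operatorname{Lip}_y\le\frac12(C/c-1)\sqrt K$. It is therefore $(C/c)\sqrt K$-Lipschitz, as stated in [J2].

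## References

- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
- [AV] M. Albergo, E. Vanden-Eijnden, Building normalizing flows with stochastic interpolants, ICLR 2023.
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [BL] H. Brascamp, E. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22 (1976), 366–389.
- [CV] Z. Chen, S. Vempala, Optimal convergence rate of Hamiltonian Monte Carlo for strongly logconcave distributions, arXiv:1905.02313.
- [D] Y. Dabrowski, A Laplace principle for Hermitian Brownian motion and free entropy I: the convex functional case, preprint.
- [DG+] Y. Dai, Y. Gao, J. Huang, Y. Jiao, L. Kang, J. Liu, Lipschitz transport maps via the Föllmer flow, arXiv:2309.03490.
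- [DGS] Y. Dabrowski, A. Guionnet, D. Shlyakhtenko, Free transport for convex potentials, *New Zealand J. Math.* 52 (2021), 259–359.
- [GS] A. Guionnet, D. Shlyakhtenko, Free monotone transport, *Invent. Math.* 197 (2014), 613–661.
- [J1] D. Jekel, An elementary approach to free entropy theory for convex potentials, *Anal. PDE* 13 (2020), 2289–2374.
- [J2] D. Jekel, Conditional expectation, entropy, and transport for convex Gibbs laws in free probability, *Int. Math. Res. Not.* (2022); arXiv:1906.10051.
- [J3] D. Jekel, *Evolution Equations in Non-commutative Probability*, Ph.D. thesis, UCLA, 2020.
- [JLS] D. Jekel, W. Li, D. Shlyakhtenko, Tracial smooth functions of non-commuting variables and the free Wasserstein manifold, arXiv:2101.06572.
- [JNP] D. Jekel, E. Nikitopoulos, F. Parraud, Asymptotic expansion for transport maps between laws of multimatrix models, arXiv:2604.03213.
- [KM] Y.-H. Kim, E. Milman, A generalization of Caffarelli's contraction theorem via (reverse) heat flow, *Math. Ann.* 354 (2012), 827–862.
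- [MS] O. Mangoubi, A. Smith, Rapid mixing of Hamiltonian Monte Carlo on strongly log-concave distributions, arXiv:1708.07114.
- [MSh] D. Mikulincer, Y. Shenfeld, On the Lipschitz properties of transportation along heat flows, arXiv:2201.01382.
- [OV] F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000), 361–400.
- [P] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206, Springer, 1986, 167–241.
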